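# Morawetz multipliers beyond repulsivity: one repulsive direction, arbitrary radial potentials, and a sharp obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer and Xiao constructed Morawetz multipliers for $-\Delta+V$ on $\mathbb R^n$, $n\ge3$, when $V$ is repulsive in the $n-1$ directions normal to a line. We show that one repulsive direction suffices. For sums of radial bumps with disjoint supports this is sharp: a multiplier exists at every coupling if and only if the centers lie in a hyperplane. We also show that no repulsivity is needed for nonnegative decaying potentials that are radial ($n\ge 3$) or one-dimensional. As a consequence, all $H^1$ solutions of the defocusing intercritical NLS with such potentials scatter.

## 1. Introduction

Let $H=-\Delta+V$ with $V\in C^1(\mathbb R^n)$ real. Write $r=|x|$, $\langle x\rangle=(1+r^2)^{1/2}$ and $B_R=\{r<R\}$. Repeated coordinate indices are summed. For a real vector field $X\in W^{1,1}_{\rm loc}$ put $\gamma_X=-i(X\cdot\nabla+\nabla\cdot X)$. The quadratic forms of $i[-\Delta,\gamma_X]$ and $i[H,\gamma_X]$ on $C_c^\infty$ are

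$$
Q_X[u]=\int \Big(4\operatorname{Re}(\partial_jX_l\,\partial_ju\,\partial_l\bar u)-(\operatorname{div}X)\Delta|u|^2\Big),\qquad
Q_X^V[u]=Q_X[u]-2\int (X\cdot\nabla V)|u|^2 .
$$

Fix any $\delta\in(0,\frac12]$ and set

$$
\mathcal E[u]=\int\Big( \langle x\rangle^{-1-\delta}|\nabla u|^2+\langle x\rangle^{-3-\delta}|u|^2\Big).
$$

A **Morawetz weight** for $V$ is a smooth convex function $a$, all of whose derivatives of order $\ge1$ are bounded, such that $Q^V_{\nabla a}\ge c\,\mathcal E$ for some $c>0$. Unlike a resolvent estimate, such a weight gives local decay for large solutions of the defocusing equation

$$
i\partial_tu=-\Delta u+Vu+|u|^{p-1}u. \tag{NLS}
$$

### Previous results

Morawetz weights are classical for repulsive potentials, $x\cdot\nabla V\le0$, in dimensions $n\ge 3$. A small attractive part can be allowed (Carles [2]).

Soffer and Xiao [17] treated large non-repulsive potentials. Write $x=(x_1,y)\in\mathbb R\times\mathbb R^{n-1}$, $n\ge3$. Their main theorem assumes:

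- (A1) $V\in C^1$ and $V\ge0$.
- (A2) $y\cdot\nabla_yV\le0$ everywhere, and $x_1\partial_1V\le0$ for $|x_1|>L$.
- (A3) For each $\eta\in(0,L)$, $|\partial_1V|\le\Lambda_\eta|\partial_{|y|}V|$ on $\{|x_1|\le L,\ |y|\ge\eta\}$.

For each $\varepsilon\in(0,1)$ it gives a multiplier $\gamma$ with

$$
i[H,\gamma]\ge(1-\varepsilon)\,i[-\Delta,\gamma]\ge c\langle x\rangle^{-\sigma}(-\Delta)\langle x\rangle^{-\sigma},\qquad \tfrac12<\sigma<4(n-2)^2.
$$

The model case is a sum of radial bumps with collinear centers.

Large-data scattering for (NLS) with intercritical $p$ is known in the following settings, under suitable further hypotheses.

- $V=0$ (Ginibre–Velo [7], Nakanishi [14]).
- Repulsive or nearly repulsive potentials [1, 2, 9, 11].
- Potentials that are steplike and repulsive in one direction and periodic in the others (Forcella–Visciglia [6]).
- Sums of convex repulsive bumps whose trapped trajectories lie on one line (Lafontaine [12]).

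For general potentials, only weaker descriptions are available. On the line, Soffer and Stewart [16] decompose solutions into a free wave and a weakly localized part. For radial solutions in dimensions $n\ge11$, Tao [18] obtains a compact attractor. See [13] for a 2026 account of the role of repulsivity.

### New results

**Theorem 1 (one repulsive direction suffices).** *Let $n\ge3$, $M>0$, $\varepsilon\in(0,1)$, and let $A\ne0$ be a symmetric positive semidefinite matrix. There is a smooth convex function $a$, with bounded derivatives of all orders $\geq 1$, and a constant $c>0$ such that*

$$
Q^V_{\nabla a}\ge(1-\varepsilon)Q_{\nabla a}\ge c\,\mathcal E
$$

*for every $V\in C^1(\mathbb R^n)$ satisfying*

$$
Ax\cdot\nabla V\le0,\qquad \partial_rV\le M\langle x\rangle^{-3-2\delta}. \tag{1}
$$

This recovers the theorem of [17], with a different multiplier. Indeed, take $A$ to be the projection onto the $y$ variables. By (A2), $x\cdot\nabla V\le0$ for $|x_1|>L$. By (A2) and (A3), $x\cdot\nabla V\le(L\Lambda_\eta-|y|)|\partial_{|y|}V|\le0$ for $|x_1|\le L$ and $|y|$ large. So $(\partial_rV)_+$ is bounded with compact support, and (1) holds. Also, $\mathcal E$ dominates a multiple of $\langle x\rangle^{-\sigma}(-\Delta)\langle x\rangle^{-\sigma}$ when $1+\delta\le2\sigma$.

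But $A$ may have rank one, in which case the first condition in (1) is just $x_n\partial_nV\le0$. Condition (A3) is not needed. The same weight works for the whole class (1), so $V$ may also depend arbitrarily on time within that class.

The next theorem removes repulsivity altogether. We use the condition

$$
V\in C^1(\mathbb R^n),\qquad V\ge0,\qquad V+\langle x\rangle|\nabla V|\le M\langle x\rangle^{-2-2\delta}\quad\text{for some }M. \tag{2}
$$

**Theorem 2 (no repulsivity).** *Let $V$ satisfy (2). Suppose that $n\ge3$ and $V$ is radial, or that $n=1$ and $V\not\equiv0$. Then $V$ has a Morawetz weight.*

These potentials may have any number of wells enclosed by arbitrarily high barriers, so the classical flow may be stably trapped. The test functions are not assumed radial. For $n\ge3$ the weight is radial, so it also works for $V+W$ whenever $x\cdot\nabla W\le0$.

**Theorem 3 (the hyperplane condition is sharp).** *Let $n\ge3$ and $V=\sum_{j=1}^NU_j(|x-c_j|)$. Assume each summand is $C^1$, with $U_j'<0$ on $(0,r_j)$ and $U_j=0$ on $[r_j,\infty)$ for some $r_j>0$.*

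*(a) If the $c_j$ lie in an affine hyperplane, then $\lambda V$ has a Morawetz weight for every $\lambda>0$.*

*(b) Suppose they do not, and that the balls $\overline B(c_j,r_j)$ are pairwise disjoint. Then for all sufficiently large $\lambda$, the only smooth vector field of polynomial growth with $Q_X^{\lambda V}\ge0$ is $X=0$.*

Thus any $n$ bumps in $\mathbb R^n$ admit a multiplier, while $n+1$ strong disjoint bumps in general position do not.

**Theorem 4 (scattering).** *Let $n\ge3$ and $1+\frac4n<p<1+\frac4{n-2}$, or let $n=1$ and $p>5$. Suppose $V$ satisfies (2) and has a Morawetz weight. Then every $H^1$ solution of (NLS) satisfies*

$$
\int_{\mathbb R}\mathcal E[u(t)]\,dt\le C\sup_t\|u(t)\|_2\|\nabla u(t)\|_2, \tag{3}
$$

*and there are $u_\pm\in H^1$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.*

*In particular, for $V$ satisfying (2), this applies in each of the following cases:*

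1. *$n=1$ and $V\not\equiv0$;*
2. *$n\ge3$ and $V$ is radial (the data need not be radial);*
3. *$n\ge3$ and $Ax\cdot\nabla V\le0$ for some $A$ as in Theorem 1.*

Large-data scattering for general $V\ge0$ is posed as an open problem in [17]. In the intercritical range and under (2), Theorem 4 solves it for radial potentials and solves its one-dimensional version. We do not settle it for general non-radial $V$. Theorem 3 shows that a positive commutator with a single vector field cannot do so. We do not treat $n=2$ or energy-critical powers.

## 2. Radial vector fields

For functions $h,w$ of one variable put

$$
\mathfrak q_h[w]=\int \big(4h'|w'|^2-h'''|w|^2\big).
$$

On the line, $Q_h=\mathfrak q_h$. The next lemma reduces radial fields in higher dimensions to this form.

**Lemma 5.** *Let $n\ge3$ and $m=\frac{n-1}2$. Let $0\le h\in C^3([0,\infty))$ and $X=h(r)x/r$. For $u\in C_c^\infty(\mathbb R^n)$ put $w_\omega(r)=r^mu(r\omega)$. Then*

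$$
Q_X[u]\ge\int_{\mathbb S^{n-1}}\mathfrak q_h[w_\omega]\,d\omega+4\int\frac hr\big(|\nabla u|^2-|\partial_ru|^2\big)\,dx .
$$

*Proof.* The matrix $DX$ has radial eigenvalue $h'$ and tangential eigenvalues $h/r$. The tangential ones give the last term. For $f=\operatorname{div}X=h'+2mh/r$ and $r>0$,

$$
\Delta f=h'''+\frac{4m}rh''+4m(m-1)\Big(\frac{h'}{r^2}-\frac h{r^3}\Big).
$$

By Green's formula,

$$
-\int_{r>\eta}f\Delta|u|^2=-\int_{r>\eta}(\Delta f)|u|^2+\int_{r=\eta}\big(f\partial_r|u|^2-f'|u|^2\big).
$$

Near $0$ we have $f=O(1/r)$ and $-f'=2mh/r^2+O(1/r)$. So the boundary term is at least $-C\eta^{n-2}$. Next, with $w=w_\omega$ we have $r^m\partial_ru=w'-mw/r$, and hence

$$
r^{2m}\big(4h'|\partial_ru|^2-(\Delta f)|u|^2\big)
=4h'|w'|^2-h'''|w|^2+4m(m-1)\frac h{r^3}|w|^2-\Big(\frac{4mh'|w|^2}r\Big)'.
$$

The third term is nonnegative because $m\ge1$. The last term integrates over $(\eta,\infty)$ to $O(\eta^{n-2})$. Let $\eta\to0$. ∎

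In the next lemma, $w$ is $C^1$ with compact support, either on $\mathbb R$, or on $[0,\infty)$ with $w(0)=0$. Part (a) is the usual substitution in virial estimates (compare [17, Proposition 1]). Part (b) is the key to Theorem 2.

**Lemma 6.** *(a) If $h$ is smooth, $h'=G>0$ and $v=G^{1/2}w$, then*

$$
\mathfrak q_h[w]=\int\big(4|v'|^2+(\log G)''|v|^2\big).
$$

*(b) If $V\in C^1$, $\phi>0$, $\phi''=V\phi$, $k=-\phi'/\phi$ and $h=\phi^{-2}$, then*

$$
\mathfrak q_h[w]-2\int hV'|w|^2=8\int kh\,|w'+kw|^2=8\int k\,|(w/\phi)'|^2. \tag{4}
$$

*Proof.* (a) With $\ell=\log G$, the integrand of $\mathfrak q_h$ is

$$
4|v'-\tfrac12\ell'v|^2-(\ell''+\ell'^2)|v|^2=4|v'|^2-2\ell'(|v|^2)'-\ell''|v|^2.
$$

Integrate the middle term by parts.

(b) We have $V=k^2-k'$, $h'=2kh$ and $h'''=(2k''+12kk'+8k^3)h$. Therefore

$$
-h'''-2hV'=-(16kk'+8k^3)h=8k^3h-(8k^2h)'.
$$

So the integrand on the left of (4) equals $8kh|w'+kw|^2-(8k^2h|w|^2)'$. Finally, $(w/\phi)'=(w'+kw)/\phi$. ∎

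We now construct weights for $V=0$ whose Hessian *grows* out to an arbitrarily large radius $S$. For $S\ge1$ define

$$
G_S(r)=\langle r\rangle^{1/2}\langle r/S\rangle^{-3/2-\delta},\qquad h_S(r)=\int_0^rG_S,\qquad b_S(x)=\int_0^{|x|}h_S,
$$

$$
\mathcal N_S[u]=\int G_S\big(|\nabla u|^2+r^{-2}|u|^2\big)\,dx.
$$

The function $b_S$ is smooth, and its derivatives of order $\ge1$ are bounded. Since $G_S\ge\langle r\rangle^{-1-\delta}$, we have $\mathcal N_S\ge\mathcal E$.

**Lemma 7.** *Let $n\ge3$. There are $c_0,C>0$, independent of $S$, such that*

$$
\tfrac23rG_S\le h_S\le Cr\langle r\rangle^\delta G_S,\qquad D^2b_S\ge\tfrac23G_S\,\mathrm{Id},\qquad Q_{\nabla b_S}\ge c_0\mathcal N_S .
$$

*Proof.* For $0\le s\le r$ we have $\langle s\rangle\ge(s/r)\langle r\rangle$, so $G_S(s)\ge(s/r)^{1/2}G_S(r)$. This gives the lower bound on $h_S$, and hence the bound on $D^2b_S$. Since $\langle s\rangle/\langle s/S\rangle$ is nondecreasing,

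$$
h_S(r)\le\frac{\langle r\rangle^{1/2}}{\langle r/S\rangle^{1/2}}\int_0^r\langle s/S\rangle^{-1-\delta}ds\le C\frac{r\langle r\rangle^{1/2}}{\langle r/S\rangle^{3/2}}\le Cr\langle r\rangle^\delta G_S(r).
$$

With $t=r^2/S^2$ we have $r^2(\log\langle r/S\rangle)''=t(1-t)/(1+t)^2\in[-1,\frac18]$. Thus

$$
r^2(\log G_S)''\ge-\tfrac12-\tfrac18\big(\tfrac32+\delta\big)\ge-\tfrac34 .
$$

Put $v=G_S^{1/2}w_\omega$. Lemma 6(a) and Hardy's inequality $\int_0^\infty r^{-2}|v|^2\le4\int_0^\infty|v'|^2$ give $\mathfrak q_{h_S}[w_\omega]\ge\int|v'|^2$. Because $|G_S'/G_S|\le2/r$, Hardy's inequality also gives

$$
\int_0^\infty G_S\big(|\partial_ru|^2+r^{-2}|u|^2\big)r^{2m}dr\le C\int_0^\infty|v'|^2dr .
$$

Now apply Lemma 5, using $h_S/r\ge\frac23G_S$ for the tangential derivatives. ∎

## 3. Proof of Theorem 1

We add to $b_S$ a large multiple of $Ax\cdot x$, cut off at radius $S$. The growth of $G_S$ absorbs the cutoff error. A vector field passing from $x_ne_n$ to a radial field was used for Helmholtz obstacle problems in [4].

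Normalize $A$ so that its largest eigenvalue is $1$, and let $e$ be a corresponding unit eigenvector. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Note that

$$
G_S\ge\tfrac15\langle r\rangle^{1/2}\quad\text{on }B_{2S}. \tag{5}
$$

**Lemma 8.** *For all $R\ge1$ and $\eta>0$ there is $K\geq 1$ such that, for all $S\ge K$,*

$$
\int_{B_R}|u|^2\le K\int_{B_S}|e\cdot\nabla u|^2+\eta\,\mathcal N_S[u].
$$

*Proof.* Use coordinates $(y,z)\in\mathbb R^{n-1}\times\mathbb R$ with $z$ along $e$. Let $L\ge R$ and $Z=\{|y|<R,\ |z|<L\}$. For $|z|<L$,

$$
|u(y,z)|^2\le\frac1L\int_{-L}^L|u(y,\cdot)|^2+4L\int_{-L}^L|\partial_zu(y,\cdot)|^2.
$$

Integrating over $|y|<R$, $|z|<R$ gives

$$
\int_{B_R}|u|^2\le\frac{2R}L\int_Z|u|^2+8RL\int_Z|\partial_zu|^2 .
$$

If $S\ge2L$, then $Z\subset B_S$. Sobolev's inequality for $\chi(r/S)u$, together with (5), gives $\|u\|^2_{L^{2n/(n-2)}(B_S)}\le C\mathcal N_S[u]$ uniformly in $S$. By Hölder's inequality, the first term on the right is therefore at most $C_RL^{2/n-1}\mathcal N_S[u]$. Since $n\ge3$, we can choose $L$ so that $C_RL^{2/n-1}\le\eta$. Take $K=8RL$. ∎

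Put

$$
P_S(x)=\tfrac12\chi(r/S)\,Ax\cdot x,\qquad a=b_S+\Lambda P_S,\qquad \Lambda>0.
$$

On $B_S$ we have $D^2P_S=A\ge e\otimes e$ and $\Delta^2P_S=0$. On $S\le r\le2S$ we have $|D^jP_S|\le CS^{2-j}$ for $j\le4$, while $G_S\ge\frac15S^{1/2}$ and $h_S\ge\frac2{15}S^{3/2}$. By Lemma 7, once $\Lambda S^{-1/2}$ is small enough, $a$ is convex and

$$
Q_{\nabla a}[u]\ge\frac{c_0}2\mathcal N_S[u]+4\Lambda\int_{B_S}|e\cdot\nabla u|^2. \tag{6}
$$

Under the same smallness condition, since $\chi'\le 0$,

$$
\nabla a=\Lambda\chi(r/S)Ax+\beta\,\frac xr,\qquad \beta=h_S+\frac\Lambda{2S}\chi'(r/S)\,Ax\cdot x\in[0,h_S].
$$

If $V$ satisfies (1), it follows that

$$
2\nabla a\cdot\nabla V\le2Mh_S\langle r\rangle^{-3-2\delta}\le C_1M\langle r\rangle^{-2-\delta}G_S, \tag{7}
$$

where $C_1$ is independent of $S$ and $\Lambda$.

Now choose the parameters in this order.

1. Take $R\ge1$ with $C_1MR^{-\delta}\le\varepsilon c_0/4$.
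2. Take $K$ from Lemma 8 with $\eta=\varepsilon c_0/(4C_1M)$.
3. Set $\Lambda=C_1MK/(4\varepsilon)$.
4. Take $S\ge K$ with $\Lambda S^{-1/2}$ small enough, as above.

Using (7), the bound $G_S\le\langle r\rangle^{1/2}$, Lemma 8 and (6), we obtain

$$
\begin{aligned}
2\int(\nabla a\cdot\nabla V)|u|^2
&\le\frac{\varepsilon c_0}4\mathcal N_S[u]+C_1M\int_{B_R}|u|^2\\
&\le\varepsilon\Big(\frac{c_0}2\mathcal N_S[u]+4\Lambda\int_{B_S}|e\cdot\nabla u|^2\Big)\le\varepsilon\,Q_{\nabla a}[u].
\end{aligned}
$$

Together with (6) and $\mathcal N_S\ge\mathcal E$, this proves Theorem 1. ∎

## 4. Proof of Theorem 2

Regard $V$ as a function on $[0,\infty)$ in the radial case, and on $\mathbb R$ if $n=1$. Let $\phi$ be the zero-energy Jost solution:

$$
\phi(s)=1+\int_s^\infty(t-s)V(t)\phi(t)\,dt.
$$

The iteration series has nonnegative terms, and its sum is at most $\exp\int_s^\infty(t-s)V(t)\,dt$, which is finite by (2). Thus $\phi\in C^3$, $\phi\ge1$, $\phi''=V\phi$ and $\phi'(s)=-\int_s^\infty V\phi$.

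Consequently $k=-\phi'/\phi\ge0$, and $k(s)>0$ whenever $V\not\equiv0$ on $(s,\infty)$. The function $\phi^{-2}$ is positive, nondecreasing and at most $1$.

**Step 1: the radial case.** If $V\equiv0$, take the weight $b_1$. Otherwise let $R_*=\sup\{r:V(r)>0\}\in(0,\infty]$.

The continuous function $\langle r\rangle^{3+\delta}V'(r)$ vanishes for $r\ge R_*$ and tends to $0$ at infinity. Since $h_1$ is bounded, there is $R\in(0,R_*)$ such that $2h_1|V'|\le\frac{c_0}2\langle r\rangle^{-3-\delta}$ for $r\ge R$. By Lemma 7, the field $X_0=\nabla b_1$ satisfies

$$
Q^V_{X_0}[u]\ge\frac{c_0}2\mathcal E[u]-C\int_{B_R}|u|^2. \tag{8}
$$

Let $X_1=\phi(r)^{-2}x/r$. By Lemmas 5 and 6(b),

$$
Q^V_{X_1}[u]\ge8\int_{\mathbb S^{n-1}}\int_0^\infty k\,|(w_\omega/\phi)'|^2\,dr\,d\omega .
$$

On $[0,R]$, $k$ has a positive lower bound and $\phi$ is bounded. Since $w_\omega(0)=0$, Poincaré's inequality on $[0,R]$ gives $Q^V_{X_1}[u]\ge c\int_{B_R}|u|^2$. Combining this with (8), the field $Y=X_0+\Lambda X_1$ satisfies $Q_Y^V\ge\frac{c_0}2\mathcal E$ for large $\Lambda$.

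**Step 2: the line.** Let $I$ be the convex hull of $\{V>0\}$, a nonempty open interval. Choose $I_0=[x_0-2d,x_0+2d]\subset I$ with $d>0$, and set

$$
t=(x-x_0)/d,\qquad G=\langle t\rangle^{-1-\delta},\qquad X_0(x)=\int_{x_0}^xG .
$$

Then

$$
(\log G)''=\frac{1+\delta}{d^2}\,\frac{t^2-1}{(1+t^2)^2}\ge c\langle x\rangle^{-2}-C\mathbf 1_{I_0}.
$$

Since $|G'/G|\le C\langle x\rangle^{-1}$, Lemma 6(a) gives $Q_{X_0}[u]\ge c_1\mathcal E[u]-C\int_{I_0}|u|^2$ with $c_1>0$.

The field $X_0$ is bounded. The function $\langle x\rangle^{3+\delta}V'$ is continuous, vanishes outside $I$, and tends to $0$ at infinity. So for some compact interval $I_1\subset I$,

$$
Q^V_{X_0}[u]\ge\frac{c_1}2\mathcal E[u]-C\int_{I_1}|u|^2. \tag{9}
$$

Let $\phi_+=\phi$, and let $\phi_-$ be the analogous solution tending to $1$ at $-\infty$. Put $k_\pm=-\phi_\pm'/\phi_\pm$. Then $k_-\le0\le k_+$, with strict inequalities on $I$. The function $X_1=\phi_+^{-2}-\phi_-^{-2}$ is bounded and nondecreasing. By (4),

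$$
Q^V_{X_1}[u]=8\int\Big( k_+\phi_+^{-2}|u'+k_+u|^2+|k_-|\phi_-^{-2}|u'+k_-u|^2\Big).
$$

Since $(k_+-k_-)u=(u'+k_+u)-(u'+k_-u)$, this is at least $c\int_{I_1}|u|^2$. By (9), $Y=X_0+\Lambda X_1$ satisfies $Q^V_Y\ge\frac{c_1}2\mathcal E$ for large $\Lambda$.

**Step 3: smoothing.** In both cases $Y=\nabla a_0\in W^{1,1}_{\rm loc}$, where $a_0$ is convex and Lipschitz. For $|z|\le1$ put $Y_z=Y(\cdot-z)$ and $V_z=V(\cdot-z)$. By translation, $Q^{V_z}_{Y_z}\ge c\,\mathcal E$ uniformly in $z$. Moreover,

$$
\big|Q^V_{Y_z}[u]-Q^{V_z}_{Y_z}[u]\big|\le2\|Y\|_\infty\,\big\|\langle x\rangle^{3+\delta}(\nabla V-\nabla V_z)\big\|_\infty\,\mathcal E[u].
$$

By (2) and the continuity of $\nabla V$, the weighted norm tends to $0$ as $z\to0$. Hence $Q^V_{Y_z}\ge\frac c2\mathcal E$ for small $z$. Average this inequality against a nonnegative radial mollifier $\varphi$ with small support. Then $a=a_0*\varphi$ is a Morawetz weight for $V$. ∎

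## 5. Proof of Theorem 3

For (a), apply a rigid motion so that the hyperplane is $\{x_n=0\}$. This replaces $\mathcal E$ by an equivalent form. Then

$$
x_n\partial_nV=\sum_j U_j'(|x-c_j|)\frac{x_n^2}{|x-c_j|}\le0,
$$

and Theorem 1 applies to $\lambda V$.

For (b) we need a unique continuation lemma.

**Lemma 9.** *Let $f\ge0$ be a Radon measure on a connected open set $\Omega$. Suppose*

$$
\int\big(4|\nabla u|^2-\Delta(u^2)\big)\,df\ge0\quad\text{for all real }u\in C_c^\infty(\Omega). \tag{10}
$$

*Then $\operatorname{supp}f$ is empty or equal to $\Omega$.*

*Proof.* It suffices to show that the support is open. After a translation, suppose $0\in\operatorname{supp}f$ and $\overline B_{2d}\subset\Omega$.

For $\eta<d/2$, let $f_\eta$ be the convolution of $f$ with a nonnegative mollifier supported in $B_\eta$ and positive at $0$. Then $f_\eta$ has a positive lower bound on some ball $B_{d'}$ with $0<d'<d$.

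For $t>0$, the density $g=f_\eta+t$ satisfies (10) for all real $C^2$ functions supported in $\overline B_d$. Substituting $u=g^{-1/2}v$ and integrating by parts gives

$$
\int\big(4|\nabla v|^2+(\log g)\,\Delta(v^2)\big)\,dx\ge0 . \tag{11}
$$

Take $v=(d^2-r^2)_+^\nu$ with $\nu\ge3$. On $B_d$,

$$
\Delta(v^2)=4\nu(d^2-r^2)^{2\nu-2}\big[(4\nu-2)r^2-n(d^2-r^2)\big].
$$

For large $\nu$ this is positive on $d'\le r<d$. If $f_\eta$ vanished on a subset of $B_d$ of positive measure, the left side of (11) would tend to $-\infty$ as $t\downarrow0$. So $f_\eta>0$ almost everywhere in $B_d$, for every small $\eta$. Hence $B_d\subset\operatorname{supp}f$. ∎

Write $\Sigma X=\frac12(DX+DX^T)$. Call a field *rigid* if it is affine with skew-symmetric linear part. We use three standard facts about fields of bounded deformation [19, Chapter II].

- On a ball $B$, $\inf_{\Gamma\text{ rigid}}\|X-\Gamma\|_{L^1(B)}\le C_B\|\Sigma X\|_{L^1(B)}$.
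- A sequence with $X$ and $\Sigma X$ bounded in $L^1(B)$ is precompact in $L^1(B)$.
- If $\Sigma X=0$ in distributions on a connected open set, then $X$ is rigid there.

Suppose (b) fails. Then there are $\lambda_\ell\to\infty$ and nonzero smooth fields $X_\ell$ of polynomial growth with $Q^{\lambda_\ell V}_{X_\ell}\ge0$.

**Step 1: monotonicity.** Test with $e^{it\xi\cdot x}u$ and let $t\to\infty$. This gives $\Sigma X_\ell\ge0$. Therefore

$$
0\le\Sigma X_\ell\le(\operatorname{div}X_\ell)\,\mathrm{Id},\qquad (X_\ell(x)-X_\ell(y))\cdot(x-y)\ge0. \tag{12}
$$

In particular, $\mu_\ell(r)=\int_{B_r}\operatorname{div}X_\ell=\int_{\partial B_r}X_\ell\cdot\frac xr$ is nonnegative and nondecreasing.

**Step 2: uniform local bounds.** For real $u\in C_c^\infty$, integration by parts gives

$$
Q_X[u]=2\int X\cdot(u\nabla\Delta u-\Delta u\,\nabla u).
$$

Fix a smooth real radial $u$ that vanishes on a ball containing $\operatorname{supp}V$ and equals $e^{-\sqrt r}$ for large $r$. Write $u\nabla\Delta u-\Delta u\,\nabla u=F(r)x/r$. For large $r$,

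$$
F=u^2\,\partial_r\frac{\Delta u}u=e^{-2\sqrt r}\,\partial_r\Big(\frac1{4r}-\frac{2n-3}{4r^{3/2}}\Big).
$$

So $F<0$ on $[R_1,\infty)$ for some $R_1$.

Apply $Q^{\lambda_\ell V}_{X_\ell}\ge0$ to $\chi(r/T)u$ and let $T\to\infty$. The potential term vanishes, and polynomial growth of $X_\ell$ justifies the limit. We obtain $\int_0^\infty F\mu_\ell\,dr\ge0$. Hence for $R\ge R_1$,

$$
\mu_\ell(R)\int_R^\infty|F|\le\mu_\ell(R_1)\int_0^{R_1}|F| .
$$

With $B_*=B_{2R_1}$, we also have $R_1\mu_\ell(R_1)\le\int_{R_1}^{2R_1}\mu_\ell\le\|X_\ell\|_{L^1(B_*)}$. By (12), it follows that

$$
\|\Sigma X_\ell\|_{L^1(B_R)}\le C_R\|X_\ell\|_{L^1(B_*)},
$$

with $C_R$ independent of $\ell$. Rigid fields form a finite-dimensional space on which $\|\cdot\|_{L^1(B_*)}$ is a norm. So the first fact above also gives $\|X_\ell\|_{L^1(B_R)}\le C_R\|X_\ell\|_{L^1(B_*)}$ for $R\geq 2R_1$.

We may therefore normalize $\|X_\ell\|_{L^1(B_*)}=1$. Along a subsequence, $X_\ell\to X$ in $L^1_{\rm loc}$ and pointwise on a set $E$ of full measure, and $\|X\|_{L^1(B_*)}=1$. The limit is monotone on $E$. Its symmetric gradient $\Sigma X$ is a positive semidefinite matrix-valued measure, with trace $f=\operatorname{div}X$.

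**Step 3: the limit vanishes between the centers.** For fixed $u\in C_c^\infty$, the numbers $Q_{X_\ell}[u]$ are bounded. Dividing $Q^{\lambda_\ell V}_{X_\ell}[u]\ge0$ by $\lambda_\ell$ and passing to the limit gives $X\cdot\nabla V\le0$ almost everywhere. The balls are disjoint and $U_j'<0$. So, after removing a null set from $E$,

$$
X(x)\cdot(x-c_j)\ge0\quad\text{for }x\in E\cap B(c_j,r_j).
$$

For almost every $x\in\mathbb R^n$, all the points $y_\nu=c_j+(x-c_j)/\nu$, $\nu=1,2,\dots$, lie in $E$. Taking $\nu$ large and using monotonicity,

$$
X(x)\cdot(x-c_j)\ge X(y_\nu)\cdot(x-c_j)\ge0 .
$$

Let $\Pi$ be the interior of the convex hull of the centers. It is nonempty by hypothesis. For almost every $x\in\Pi$, the affine function $y\mapsto X(x)\cdot(x-y)$ is nonnegative on the hull and vanishes at the interior point $x$. Thus $X=0$ almost everywhere in $\Pi$.

**Step 4: the limit vanishes everywhere.** The set $\Omega=\mathbb R^n\setminus\bigcup_j\overline B(c_j,r_j)$ is open and connected. It meets $\Pi$. Otherwise the connected set $\overline\Pi$, which contains all the centers, would lie in a single one of the disjoint closed balls.

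For real $u\in C_c^\infty(\Omega)$, (12) gives

$$
0\le Q_{X_\ell}[u]\le\int\big(4|\nabla u|^2-\Delta(u^2)\big)\operatorname{div}X_\ell .
$$

So $f$ satisfies (10). Since $f=0$ on $\Pi\cap\Omega$, Lemma 9 gives $f=0$ on $\Omega$. Then $\Sigma X=0$ on $\Omega$, so $X$ is rigid there. As it vanishes on $\Pi\cap\Omega$, it vanishes almost everywhere on $\Omega$.

Finally, for $x\in E$, monotonicity gives $X(x)\cdot(x-y)\ge0$ for almost every $y\in\Omega$. Since $\Omega$ contains the exterior of a ball, this forces $X(x)=0$. This contradicts $\|X\|_{L^1(B_*)}=1$. ∎

## 6. Proof of Theorem 4

Given the weight, we follow an established route: the interaction Morawetz identity [5, 15], Visciglia's decay argument [20], and a Strichartz bootstrap.

Put $s=p+1$ and $q=\frac{4(p+1)}{n(p-1)}$. The pair $(q,s)$ is admissible, that is, $\frac2q+\frac ns=\frac n2$. The hypothesis on $p$ gives $2<q<p+1$.

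Since $0\le V\in W^{1,\infty}$, the standard $H^1$ theory [3, Chapters 4 and 6] gives a global solution. It is bounded in $H^1$ and lies in $C_tH^1\cap L^q_{\rm loc}W^{1,s}$.

Write $\rho=|u|^2$, $J=2\operatorname{Im}(\bar u\nabla u)$ and $g(u)=|u|^{p-1}u$. Then $\partial_t\rho=-\operatorname{div}J$. For a field $X(t,x)$ that is bounded together with $\partial_tX$ and all its spatial derivatives, the usual virial identity reads

$$
\frac d{dt}\int X\cdot J=\int\partial_tX\cdot J+Q_X^V[u]+\frac{2(p-1)}{p+1}\int(\operatorname{div}X)|u|^{p+1}. \tag{13}
$$

Here $Q_X^V$ is extended to $H^1$ by continuity. The identity is justified by mollifying the equation in $x$. The nonlinear terms converge because $u\in L^q_{\rm loc}W^{1,s}$ and $g(u)\in L^\infty_tL^{s'}$.

**Step 1: local decay.** Take $X=\nabla a$ in (13), where $a$ is a Morawetz weight. The last term is nonnegative by convexity. Integrating in time gives (3).

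**Step 2: $\|u(t)\|_s\to0$.** Let $\theta=\langle x\rangle$ and $X(t)=\nabla\theta*\rho(t)$, so that $\partial_tX=-D^2\theta*J$. Put $T_{jl}=\operatorname{Re}(\partial_ju\,\partial_l\bar u)$ and

$$
\Xi(x,y)=\bar u(y)\nabla u(x)+u(x)\nabla\bar u(y).
$$

Integrating by parts and symmetrizing in $x$ and $y$,

$$
\begin{aligned}
\int\partial_tX\cdot J+Q_X[u]
&=\iint\partial_j\partial_l\theta(x-y)\big[4T_{jl}(x)\rho(y)+\partial_j\rho(x)\partial_l\rho(y)-J_j(x)J_l(y)\big]\\
&=2\iint\partial_j\partial_l\theta(x-y)\operatorname{Re}(\Xi_j\bar\Xi_l)\ \ge\ 0 .
\end{aligned}
$$

The potential term in (13) is bounded in absolute value by $C\|u\|_2^2\,\mathcal E[u]$, which is integrable in time by (3). Also, $\int X\cdot J$ is bounded. Therefore

$$
\int_{\mathbb R}\iint\Delta\theta(x-y)\,|u(t,x)|^{p+1}|u(t,y)|^2\,dx\,dy\,dt<\infty .
$$

Let $\kappa(t)=\sup_D\|u(t)\|_{L^2(D)}$, where $D$ ranges over unit cubes. Since $\Delta\theta$ is continuous and positive, Hölder's inequality gives $\kappa\in L^{p+3}(\mathbb R)$.

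The solution is bounded in $H^1$ and Lipschitz in time with values in $H^{-1}$. It is therefore uniformly continuous with values in $L^2$. So $\kappa$ is uniformly continuous, and $\kappa(t)\to0$ as $|t|\to\infty$.

Summing the Gagliardo–Nirenberg inequality over unit cubes gives

$$
\|u(t)\|_{2+4/n}^{2+4/n}\le C\kappa(t)^{4/n}\|u(t)\|_{H^1}^2 .
$$

By interpolation with the $H^1$ bound, $\epsilon(T):=\sup_{t\ge T}\|u(t)\|_s\to0$ as $T\to\infty$.

Consequently, on any interval $[T,T']$ and for $j=0,1$, Hölder's inequality gives

$$
\|g(u)\|_{L^{q'}W^{j,s'}}\le C\epsilon(T)^{p+1-q}\,\|u\|_{L^qW^{j,s}}^{q-1}. \tag{14}
$$

**Step 3: scattering for $n\ge3$.** Let $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. By (2), both $\langle x\rangle^{(1+\delta)/2}V$ and $\langle x\rangle^{(3+\delta)/2}\nabla V$ lie in $L^n$, and $V\in L^{n/2}$. So for every $R$,

$$
\|Vu\|_{W^{1,2_*}}\le C_R\,\mathcal E[u]^{1/2}+\|V\|_{L^{n/2}(r>R)}\|u\|_{2^*}. \tag{15}
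$$

On $[T,T']$ set $\mathcal Y=\|u\|_{L^qW^{1,s}}+\|u\|_{L^2L^{2^*}}$. The Strichartz estimates for $e^{it\Delta}$, including the endpoint [10], give

$$
\mathcal Y\le C\big(\|u(T)\|_{H^1}+\|Vu\|_{L^2W^{1,2_*}}+\|g(u)\|_{L^{q'}W^{1,s'}}\big).
$$

Choose $R$ so large that the last term of (15) can be absorbed on the left. By (3) and (14),

$$
\mathcal Y\le C_2+C_3\,\epsilon(T)^{p+1-q}\,\mathcal Y^{q-1},
$$

with $C_2,C_3$ independent of $T$ and $T'$. For large $T$, continuity in $T'$ gives $\mathcal Y\le2C_2$ for all $T'>T$.

Thus $Vu\in L^2W^{1,2_*}$ and $g(u)\in L^{q'}W^{1,s'}$ on $[T,\infty)$. The dual Strichartz estimate then shows that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.

**Step 4: scattering for $n=1$.** Since $V\ge0$ satisfies (2), standard linear scattering theory shows that $H$ is purely absolutely continuous and that its wave operators exist and are unitary.

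By Goldberg and Schlag [8], $\|e^{-itH}\|_{L^1\to L^\infty}\le C|t|^{-1/2}$ on the absolutely continuous subspace, provided $\langle x\rangle V\in L^1$ and zero is not a resonance. If $V\not\equiv0$, the Wronskian of the zero-energy Jost solutions is $\phi_+\phi_-(k_+-k_-)\ne0$ by Section 4, so there is no resonance. If $V\equiv 0$ the bound is classical. Hence $e^{-itH}$ satisfies the $L^2$ Strichartz estimates [10].

The continuity argument of Step 3, now using (14) with $j=0$, gives $u\in L^qL^s$ on $[T,\infty)$. Then $g(u)\in L^{q'}L^{s'}$, and so $u\in L^4L^\infty$ there. Since $p>5$,

$$
\|g(u)\|_{H^1}\le C\|u\|_\infty^{p-1}\|u\|_{H^1}\le C\|u\|_\infty^4\in L^1(T,\infty).
$$

The group $e^{itH}$ is uniformly bounded on $H^1$. So $u(t)-e^{-itH}v_+\to0$ in $H^1$ for some $v_+\in H^1$.

By unitarity of the wave operators, $e^{-it\Delta}e^{-itH}v_+\to u_+$ in $L^2$ for some $u_+$. By the intertwining property and $V\ge0$, we have $u_+\in H^1$ and

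$$
\|\partial_xu_+\|_2^2=\|H^{1/2}v_+\|_2^2\ge\|\partial_xe^{-it\Delta}e^{-itH}v_+\|_2^2\quad\text{for all }t.
$$

Weak convergence in $H^1$, together with this norm bound, gives strong convergence in $H^1$.

In all dimensions, the case $t\to-\infty$ follows by time reversal. The three listed cases follow from Theorems 1 and 2. ∎

## References

1. V. Banica, N. Visciglia, *Scattering for NLS with a delta potential*, J. Differential Equations 260 (2016).
2. R. Carles, *On semi-classical limit of nonlinear quantum scattering*, arXiv:1502.05652.
3. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
4. S. N. Chandler-Wilde, E. A. Spence, A. Gibbs, V. P. Smyshlyaev, *High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis*, arXiv:1708.08415.
5. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, arXiv:math/0301260.
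6. L. Forcella, N. Visciglia, *Double scattering channels for 1D NLS in the energy space and its generalization to higher dimensions*, arXiv:1610.05496.
7. J. Ginibre, G. Velo, *Scattering theory in the energy space for a class of nonlinear Schrödinger equations*, J. Math. Pures Appl. 64 (1985).
8. M. Goldberg, W. Schlag, *Dispersive estimates for Schrödinger operators in dimensions one and three*, Comm. Math. Phys. 251 (2004).
9. Y. Hong, *Scattering for a nonlinear Schrödinger equation with a potential*, Commun. Pure Appl. Anal. 15 (2016).
10. M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).
11. D. Lafontaine, *Scattering for NLS with a potential on the line*, Asymptot. Anal. 100 (2016).
12. D. Lafontaine, *Scattering for NLS with a sum of two repulsive potentials*, Ann. Inst. Fourier 70 (2020), 1847–1869.
13. D. Lafontaine, B. Shakarov, *Scattering for defocusing NLS with inhomogeneous nonlinear damping and nonlinear trapping potential*, arXiv:2603.11765.
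14. K. Nakanishi, *Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2*, J. Funct. Anal. 169 (1999).
15. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
16. A. Soffer, G. Stewart, *Scattering and localized states for defocusing nonlinear Schrödinger equations with potential*, arXiv:2402.11366.
17. A. Soffer, J. Xiao, *Multi-center vector field methods for wave equations*, arXiv preprint, September 2016.
18. T. Tao, *A global compact attractor for high-dimensional defocusing non-linear Schrödinger equations with potential*, arXiv:0805.1544.
19. R. Temam, *Mathematical Problems in Plasticity*, Gauthier-Villars, 1985.
20. N. Visciglia, *On the decay of solutions to a class of defocusing NLS*, Math. Res. Lett. 16 (2009).
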